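\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,dsfont,a4wide}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathds{1}}
\newcommand{\vp}{\varphi}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Wns}{W_{\rm ns}}
\newcommand{\SP}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title[Tunnelling and dynamics of magnetic systems]{A short proof of the tunnelling and dynamical bounds for 2-D magnetic quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the tunnelling estimates and dynamical bounds of C\'ardenas, Hundertmark, Stockmeyer and Wugalter for $H=H_0+W$, where $H_0$ is a rotationally symmetric magnetic Schr\"odinger operator in the plane and $W$ need not be radial. We apply Agmon's identity directly to a spectral subspace and take a supremum over its unit sphere. No resolvents, comparison operators or almost analytic extensions are needed. Several exponents improve, and one exponent in the original statements for non-analytic $W$ is corrected.
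\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a charged particle in the plane evolve under static electric and magnetic fields, so that its state is $\vp(t)=e^{-itH}\vp$. We want to know how fast the moments $\SP{\vp(t)}{|x|^\nu\vp(t)}$ can grow when $\vp$ has bounded energy. The spectral type of $H$ gives only a partial answer. Point spectrum excludes ballistic motion \cite{Simon}, but allows motion arbitrarily close to it \cite{RJLS}. Slowly decaying radial magnetic fields produce dense point spectrum \cite{MS}, and after a non-radial perturbation even the spectral type is unclear.

C\'ardenas, Hundertmark, Stockmeyer and Wugalter \cite{CHSV} nevertheless obtained power-law and logarithmic bounds for such systems. These rest on tunnelling estimates: at bounded energy, the component of a state with angular momentum $j$ is concentrated in an annulus determined by $j$. Their proof adapts the method of Bach, Fr\"ohlich and Sigal \cite{BFS} and Griesemer \cite{G}. A smoothed spectral projection is written as an integral of resolvents, a comparison operator without low spectrum is introduced, and its exponentially conjugated resolvent is controlled through sectorial forms. The later work \cite{CPS} on Dirac operators follows the same plan. We know of no other proof.

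Here that construction is replaced by one inequality. Let $\Pi$ be the spectral projection of an operator $T\ge0$ onto $[0,L]$, and let $e^F$ be a bounded weight. If $\psi\in\Ran\Pi$ is a unit vector, then $T\psi$ is again in $\Ran\Pi$, and so
\begin{equation}\label{idea}
 \re\SP{e^{F}\psi}{e^FT\psi}\le L\,\|e^F\Pi\|^2 .
\end{equation}
Agmon's identity \cite{Agmon} bounds the left side from below by $(L+\delta_0)\|e^F\psi\|^2-C$ for suitable $F$. The supremum over $\psi$ then gives $\|e^F\Pi\|^2\le C/\delta_0$. Thus a spectral subspace is no harder to treat than one eigenfunction.

Absorbing an operator norm in this way is familiar from the bound of Davis and Kahan for the Sylvester equation \cite[Section 5]{DK}. From \cite{CHSV} we keep the use of weights depending on both $j$ and $r$, the convolution estimate for the conjugated potential, the radial form bound, and the strategy of controlling $|x|$ by the angular momentum. Whatever we need of these is proved below.

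\emph{The paper is arranged as follows.} We state the results in the remainder of this section and derive the dynamical bounds from the tunnelling estimates in Section~\ref{s:dyn}. Section~\ref{s:weight} carries out the argument based on \eqref{idea}, and Section~\ref{s:tun} supplies the weights. Section~\ref{s:edge} treats a model with a mobility edge. The appendices contain routine facts about polar coordinates and a counterexample.

\subsection{The model and the results}
Let $(r,\theta)$ be polar coordinates and let $A=r^{-1}\Phi(r)\,e_\theta$, where the flux function $\Phi$ is real. We always assume $A\in L^2_{\rm loc}(\R^2)$. The operator $H_0$ is defined by the closed form $q_0[\psi]=\|(-i\nabla-A)\psi\|^2$ on its maximal domain $\D(q_0)\subset L^2(\R^2)$. Scalar products are linear in the second argument.

Write $\psi=(2\pi)^{-1/2}\sum_{j\in\Z}\psi_j(r)e^{ij\theta}$, and let $P_j$ be the eigenprojections of $J=-i\partial_\theta$. A family $f=(f_j(r))_{j\in\Z}$ acts by $(f\psi)_j=f_j\psi_j$, and $\one_S$ denotes multiplication by the indicator of $\{r\in S\}$. Then (see Appendix~\ref{a:form})
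\begin{equation}\label{form}
 q_0[\psi]=\sum_{j\in\Z}\int_0^\infty\big(|\psi_j'|^2+V_j|\psi_j|^2\big)\,r\,dr,
 \qquad V_j(r)=\frac{(\Phi(r)-j)^2}{r^2}.
\end{equation}
For the real potential $W$ put $W_m(r)=\frac1{2\pi}\int_0^{2\pi}W(r,\theta)e^{-im\theta}d\theta$. Its non-symmetric part is $\Wns=W-W_0$. Our hypotheses are those of \cite{CHSV}.

\begin{condition}\label{cW}
For some $a>0$, some $\zeta\in(0,1]$ and some radial $b\in L^2(\R^2)+L^\infty(\R^2)$, we have $|W_m(r)|\le b(r)e^{-a|m|^\zeta}$ for all $m\in\Z$ and almost all $r$.
\end{condition}

\begin{condition}\label{cup}
For some $\lambda_+>0$ and $\sigma_+>1$, we have $|\Phi(r)|\le\lambda_+(1+r^{\sigma_+})$ for $r>0$.
\end{condition}

\begin{condition}\label{clow}
For some $\lambda_->0$, $\sigma_->1$ and $r_0>1$, we have $|\Phi(r)|\ge\lambda_-r^{\sigma_-}$ for $r\ge r_0$.
\end{condition}

Condition~\ref{cW} is in force throughout. It gives $|W|\le\xi b$, where $\xi=\sum_{m\in\Z}e^{-\frac a2|m|^\zeta}$. By Appendix~\ref{a:form}, for every $\varepsilon>0$ there is $C_\varepsilon$ with
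\begin{equation}\label{fb}
 \xi\SP{u}{bu}\le\varepsilon\|\partial_ru\|^2+C_\varepsilon\|u\|^2,\qquad u\in\D(q_0).
\end{equation}
Hence $q=q_0+W$ is closed and bounded below on $\D(q_0)$, and it defines $H=H_0+W$. Fix $E_0>\inf\sigma(H)$ and let $E_I$ be the spectral projection of $H$ onto $I=[\inf\sigma(H),E_0]$. Constants may depend on $\Phi$, $W$, $E_0$ and the order of the moment considered, but not on the state or on time.

\begin{theorem}[Tunnelling estimates]\label{t:tun}\leavevmode
\begin{enumerate}
\item[(i)] If Condition~\ref{cup} holds, then for some $c_+\in(0,1]$ and $\delta_+>0$,
\begin{equation}\label{int}
 \sum_{j\in\Z}e^{\delta_+|j|^\zeta}\big\|\one_{[0,c_+|j|^{1/\sigma_+}]}P_jE_I\big\|^2<\infty .
\end{equation}
\item[(ii)] If Condition~\ref{clow} holds, then for some $c_-\ge r_0$ and $\delta_->0$,
\begin{equation}\label{ext}
 \sum_{j\in\Z}\big\|\one_{[c_-|j|^{1/\sigma_-},\infty)}\,e^{\delta_-r^{\zeta\sigma_-}}P_jE_I\big\|^2<\infty .
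\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Radius and angular momentum]\label{t:xJ}
Assume Condition~\ref{clow} and let $\nu>0$. Then
\[
 \SP{\psi}{|x|^\nu\psi}\le C\big(\|\psi\|^2+\SP{\psi}{|J|^{\nu/\sigma_-}\psi}\big),\qquad\psi\in\Ran E_I .
\]
In particular this holds for $\psi=\vp(t)$, whenever $\vp\in\Ran E_I$ and $t\in\R$.
\end{theorem}

We consider two rates of decay as $r\to\infty$:
\begin{align}
 \Wns&=O(r^{-p}), && p>0,\label{pow}\\
 \Wns&=O(e^{-\mu r^s}), && \mu,s>0.\label{expo}
\end{align}
In the second case we set $\kappa=\min\{1,s/\sigma_+\}$.

\begin{theorem}[Growth of the angular momentum]\label{t:J}
Assume Condition~\ref{cup}. For $\vp\in\Ran E_I$ and $t\ge1$,
\[
 \SP{\vp(t)}{|J|^\beta\vp(t)}\le\SP{\vp}{|J|^\beta\vp}+C\,g_\beta(t)\|\vp\|^2
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] \eqref{pow} holds, $0<\beta<p/\sigma_+$, and $g_\beta(t)=t^{\beta\sigma_+/p}$;
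\item[(ii)] \eqref{expo} holds, $\beta>0$, and $g_\beta(t)=1+(\ln t)^{\beta/\kappa}$.
\end{enumerate}
\end{theorem}

Taking $\beta=\nu/\sigma_-$ and using Theorem~\ref{t:xJ}, we obtain the bounds on spreading.

\begin{theorem}[Growth of the radius]\label{t:x}
Assume Conditions~\ref{cup} and~\ref{clow}, and let $\vp\in\Ran E_I$ and $t\ge1$.
\begin{enumerate}
\item[(i)] If \eqref{pow} holds and $0<\nu<p\sigma_-/\sigma_+$, then
\[
 \SP{\vp(t)}{|x|^\nu\vp(t)}\le C\Big(\SP{\vp}{|J|^{\nu/\sigma_-}\vp}+t^{\nu\sigma_+/(p\sigma_-)}\|\vp\|^2\Big).
\]
\item[(ii)] If \eqref{expo} holds and $\nu>0$, then
\[
 \SP{\vp(t)}{|x|^\nu\vp(t)}\le C\Big(\SP{\vp}{|J|^{\nu/\sigma_-}\vp}+\big(1+(\ln t)^{\nu/(\kappa\sigma_-)}\big)\|\vp\|^2\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\label{r:compare}
These four results correspond to Theorems 1.3, 1.5, 1.7 and 1.8 of \cite{CHSV}. We refer to the arXiv version throughout.

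(i) \emph{Improvements.} In \cite{CHSV} the radius in \eqref{int} is the smaller $c_+|j|^{\zeta/\sigma_+}$. Theorem~\ref{t:J} appears there with $\zeta p-\sigma_+$ in place of $p$ and $\zeta\kappa$ in place of $\kappa$. Theorem~\ref{t:x}(i) appears with $p-\sigma_+/\zeta$ in place of $p$. Thus our ranges of moments are larger and our growth rates are no larger. The power of the logarithm in Theorem~\ref{t:x}(ii) is the one stated there.

(ii) \emph{Corrections.} The statements in \cite{CHSV} have $|j|^{\zeta/\sigma_-}$ in \eqref{ext}, and accordingly $|J|^{\zeta\nu/\sigma_-}$ in Theorems~\ref{t:xJ} and~\ref{t:x}. For $\zeta=1$ these are our exponents. For $\zeta<1$ those statements are false, already for a constant field and $W=0$, where $1/\sigma_-$ cannot be lowered at all. The summand $1$ in Theorem~\ref{t:x}(ii), absent there, is needed as $t\downarrow1$. Both points are proved in Appendix~\ref{a:Landau}.
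\end{remarks}

\section{Dynamical bounds as a consequence of tunnelling}\label{s:dyn}

Let $Q_M=\sum_{|j|>M}P_j$ and $R=cM^{1/\sigma_+}$, with $0<c\le c_+/2$ fixed. By \eqref{int},
\begin{equation}\label{tail}
 \|\one_{[0,2R]}Q_ME_I\|^2\le Ce^{-\delta_+M^\zeta}.
\end{equation}
The following variant is proved in Section~\ref{s:tun}. It goes beyond \eqref{tail} only when $\zeta<\kappa$, and it serves only to keep $\zeta$ out of the power of the logarithm.

\begin{lemma}\label{l:ring}
Assume Condition~\ref{cup} and \eqref{expo}. If $c$ is small enough, there is $\gamma>0$ such that $\|\one_{[R,2R]}Q_ME_I\|\le Ce^{-\gamma M^\kappa}$ for all large $M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:J}]
Let $\|\vp\|=1$. Fix a small $c$, and let $M\ge M_0$ with $M_0$ a large constant. Let $\eta(r)$ be $0$ on $[0,R]$, $1$ on $[2R,\infty)$, and linear in between. The operator $G=\eta Q_M$ preserves $\D(q_0)$ and commutes with $V+W_0$. So, with $\psi=\vp(t)$,
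\[
 \frac{d}{dt}\SP{\psi}{G\psi}=2\im q(G\psi,\psi)
 =2\im\big(\SP{\eta'Q_M\psi}{\partial_r\psi}+\SP{Q_M\psi}{\eta\Wns\psi}\big).
\]
Since $q[\psi]\le E_0$, \eqref{fb} with $\varepsilon=\frac12$ gives $\|\partial_r\psi\|\le C$. The derivative is therefore at most $Ch(M)$, where
\[
 h(M)=\|\one_{[R,2R]}Q_ME_I\|+\|\one_{[R,\infty)}\Wns\|_\infty .
\]
From $G\le Q_M\le G+\one_{[0,2R]}Q_M$ and \eqref{tail} we get
\[
 \|Q_M\vp(t)\|^2\le\|Q_M\vp\|^2+Ce^{-\delta_+M^\zeta}+Ct\,h(M).
\]
Now $|J|^\beta=\int_0^\infty\beta M^{\beta-1}Q_M\,dM$. Given $M_1\ge M_0$, we use the last bound for $M\ge M_1$ and $\|Q_M\vp(t)\|\le1$ for $M<M_1$. This gives
\[
 \SP{\vp(t)}{|J|^\beta\vp(t)}\le\SP{\vp}{|J|^\beta\vp}+M_1^\beta+C+Ct\int_{M_1}^\infty M^{\beta-1}h(M)\,dM .
\]
In case (i), $h(M)\le CM^{-p/\sigma_+}$ by \eqref{tail}, and we take $M_1=M_0t^{\sigma_+/p}$. In case (ii), Lemma~\ref{l:ring} gives $h(M)\le Ce^{-\gamma M^\kappa}$ for some $\gamma>0$. The integral is then at most $Ce^{-\gamma M_1^\kappa/2}$, and we take $M_1=M_0+(2\gamma^{-1}\ln t)^{1/\kappa}$.
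\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:xJ}]
For all $j$ and $r$,
\[
 r^\nu\le c_-^\nu|j|^{\nu/\sigma_-}+C\,\one_{[c_-|j|^{1/\sigma_-},\infty)}\,e^{2\delta_-r^{\zeta\sigma_-}}.
\]
Integrate against $|\psi_j|^2r\,dr$, sum over $j$, and apply \eqref{ext}.
\end{proof}

\section{Weighted bounds on the energy projection}\label{s:weight}

Let $c_0$ be the constant in \eqref{fb} for $\varepsilon=1$, so that $H+c_0\ge0$. Fix $\delta_0>0$ and put
\[
 \tE=E_0+c_0+\delta_0>0 .
\]
A \emph{weight} is a family $F=(F_j)_{j\in\Z}$ of non-negative, locally Lipschitz functions on $(0,\infty)$.

\begin{theorem}\label{t:w}
Let $F$ be a weight and let $\chi$ be the indicator of a measurable subset of $\Z\times(0,\infty)$. Suppose that, almost everywhere,
\begin{align}
 (F')^2&\le V-\tE(1-\chi),\label{w1}\\
 e^{|F_j-F_k|}\,|W_{j-k}|&\le b\,e^{-\frac a2|j-k|^\zeta}\qquad(j,k\in\Z).\label{w2}
\end{align}
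Then $\|e^FE_I\|\le(\tE/\delta_0)^{1/2}\,\|\chi e^F\|_\infty$.
\end{theorem}

By Condition~\ref{cW}, hypothesis \eqref{w2} holds whenever
\begin{equation}\label{w3}
 |F_j-F_k|\le\tfrac a2|j-k|^\zeta .
\end{equation}
Taking for $\chi$ the indicator of $\{V\le\tE\}$, we therefore recover \cite[Theorem 3.1]{CHSV} with an explicit constant.

\begin{proof}
The weights $\min\{F,n\}$ also satisfy \eqref{w1} and \eqref{w2}. By monotone convergence we may thus assume that $F$ is bounded, so that $N=\|e^FE_I\|$ is finite. Since $(F')^2\le V$, Lemma~\ref{l:form} shows that $e^F$ preserves $\D(q_0)$.

Let $\psi\in\Ran E_I$ be a unit vector and put $u=e^F\psi$. The vector $(H+c_0)\psi$ lies in $\Ran E_I$ and has norm at most $E_0+c_0$. Hence
\begin{equation}\label{upper}
 \re q(e^{2F}\psi,\psi)+c_0\|u\|^2=\re\SP{e^F\psi}{e^F(H+c_0)\psi}\le(E_0+c_0)N^2 .
\end{equation}
On the other hand, $\re\big[\overline{(u'+F'u)}\,(u'-F'u)\big]=|u'|^2-(F')^2|u|^2$, so \eqref{form} gives
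\[
 \re q(e^{2F}\psi,\psi)=\|\partial_ru\|^2+\SP{u}{(V-(F')^2)u}+\re\SP{e^Fu}{We^{-F}u}.
\]
By \eqref{w2}, the inequality $2|u_j||u_k|\le|u_j|^2+|u_k|^2$, and \eqref{fb},
\[
 |\SP{e^Fu}{We^{-F}u}|\le\sum_{j,k}e^{-\frac a2|j-k|^\zeta}\!\int_0^\infty\! b\,|u_j||u_k|\,r\,dr
 \le\xi\SP{u}{bu}\le\|\partial_ru\|^2+c_0\|u\|^2 .
\]
The left side of \eqref{upper} is therefore at least $\SP{u}{(V-(F')^2)u}$. Using \eqref{w1}, we find
\[
 \tE\,\|e^F\psi\|^2-\tE\,\|\chi e^F\|_\infty^2\le(E_0+c_0)N^2 .
\]
The supremum over $\psi$ yields $\delta_0N^2\le\tE\,\|\chi e^F\|_\infty^2$.
\end{proof}

\section{The tunnelling estimates}\label{s:tun}

From now on $\chi$ is the indicator of $\{F=0\}$, so $\|\chi e^F\|_\infty\le1$. Since $F'=0$ almost everywhere on that set, \eqref{w1} holds as soon as
\begin{equation}\label{crit}
 V\ge2\tE\quad\text{and}\quad|F'|\le\tfrac12\sqrt V\qquad\text{a.e. on }\{F>0\}.
\end{equation}
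We write $y_+=\max\{y,0\}$.

\begin{proof}[Proof of Theorem~\ref{t:tun}]
(i) Write $\sigma=\sigma_+$, let $K=\max\{1,2\lambda_+,(8\tE)^{1/2}\}$, and set
\[
 \rho(r)=K(1+r)^\sigma,\qquad F_j(r)=\delta\big(|j|^\zeta-\rho(r)^\zeta\big)_+ .
\]
Since $\big||j|^\zeta-|k|^\zeta\big|\le|j-k|^\zeta$, we have \eqref{w3} for $\delta\le a/2$. Condition~\ref{cup} gives $|\Phi|\le\rho/2$, and hence
\begin{equation}\label{forb}
 \sqrt{V_j}\ge\frac{\rho}{2(1+r)}=\frac{\rho'}{2\sigma}\ge\frac K2\qquad\text{wherever }|j|>\rho .
\end{equation}
Also $|F'|\le\delta\rho'$, because $\rho\ge1$. So \eqref{crit} holds for $\delta\le1/(4\sigma)$. For small $\delta>0$, Theorem~\ref{t:w} now shows that $e^FE_I$ is bounded.

Define $c_+\in(0,1]$ by $K(2c_+)^\sigma=\frac12$. For all large $|j|$,
\begin{equation}\label{half}
 \rho(r)\le|j|/2\qquad\text{if }r\le c_+|j|^{1/\sigma}.
\end{equation}
For such $j$ and $r$ we have $F_j\ge\delta_+|j|^\zeta$, with $\delta_+=(1-2^{-\zeta})\delta$. The $j$th term of \eqref{int} is then at most $\|e^FE_I\|^2e^{-\delta_+|j|^\zeta}$, which is summable.

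\smallskip
(ii) Write $\sigma=\sigma_-$ and $\lambda=\lambda_-$. Choose $r_1\ge r_0$ with $\lambda r_1^{\sigma-1}\ge(8\tE)^{1/2}$, and set
\[
 F_j(r)=\delta\big(r^{\zeta\sigma}-r_1^{\zeta\sigma}-(2|j|/\lambda)^\zeta\big)_+ .
\]
As before, \eqref{w3} holds for small $\delta$. Where $F_j>0$, we have $r>r_1$ and $|j|<\lambda r^\sigma/2$. There
\[
 \sqrt{V_j}\ge\tfrac12\lambda r^{\sigma-1}\qquad\text{and}\qquad|F_j'|\le\delta\sigma r^{\sigma-1},
\]
the first by Condition~\ref{clow}. So \eqref{crit} holds for $\delta\le\lambda/(4\sigma)$, and $e^FE_I$ is bounded for small $\delta>0$.

Choose $c_-\ge r_0$ with $\frac12c_-^{\zeta\sigma}\ge1+(2/\lambda)^\zeta$. For $r\ge c_-|j|^{1/\sigma}$,
\[
 F_j(r)\ge\tfrac\delta2r^{\zeta\sigma}+\delta|j|^\zeta-\delta r_1^{\zeta\sigma}.
\]
With $\delta_-=\delta/2$, the $j$th term of \eqref{ext} is thus at most $Ce^{-2\delta|j|^\zeta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ring}]
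Write $\sigma=\sigma_+$. We may replace $s$ by $\min\{s,\sigma\}$, so that $\kappa=s/\sigma$. Choose $C_1$ and $r_2\ge1$ with $|\Wns|\le C_1e^{-\mu r^s}$ for $r\ge r_2$. Enlarge $b$ so that $b\ge C_1$, and define $\tE$, $\rho$ and $c_+$ as above for this $b$. The geometric mean of our two bounds on $W_m$ gives
\[
 |W_m(r)|\le b(r)\,e^{-\frac\mu2r^s}e^{-\frac a2|m|^\zeta}\qquad(m\ne0,\ r\ge r_2).
\]
The weight
\[
 F_j(r)=\delta\big(\min\{|j|-\rho(r),\ r^s-r_2^s\}\big)_+
\]
vanishes for $r\le r_2$ and is at most $\delta r^s$. It therefore satisfies \eqref{w2} for $\delta\le\mu/2$. Where it is positive, $|j|>\rho$ and $|F'|\le\delta\max\{\rho',sr^{s-1}\}=\delta\rho'$. So \eqref{forb} gives \eqref{crit} for $\delta\le1/(4\sigma)$, and $e^FE_I$ is bounded for small $\delta>0$.

Let $c\le c_+/2$ and let $M$ be large. For $|j|>M$ and $R\le r\le2R$, \eqref{half} yields $F_j(r)\ge\delta\min\{M/2,R^s-r_2^s\}\ge\gamma M^\kappa$ for some $\gamma>0$. The lemma follows.
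\end{proof}

\section{A remark on the mobility edge}\label{s:edge}

For $\Phi(r)=\lambda r$ with $\lambda>0$, the spectrum of $H_0$ changes from dense point to absolutely continuous at the energy $\lambda^2$ \cite{MS}. One more weight gives the localisation result \cite[Theorem 5.1]{CHSV}.

\begin{theorem}
Let $\Phi(r)=\lambda r$, $W=0$ and $0<E_0<\lambda^2$. Then \eqref{ext} holds with $\zeta=\sigma_-=1$ and some $c_->1$, $\delta_->0$. For $\nu>0$ and $\vp\in\Ran E_I$,
\[
 \sup_{t\in\R}\SP{\vp(t)}{|x|^\nu\vp(t)}\le C\big(\|\vp\|^2+\SP{\vp}{|J|^\nu\vp}\big).
\]
\end{theorem}

\begin{proof}
We can take $b=0$ and $c_0=0$, and \eqref{w2} is trivial. Choose $K>\max\{1,1/\lambda\}$ and $\delta,\delta_0>0$ with $(\lambda-1/K)^2-\delta^2\ge E_0+\delta_0$. Let $F_j=\delta(r-K|j|)_+$. On $\{F>0\}$ we have $\sqrt V\ge\lambda-1/K$, so \eqref{w1} holds and $e^FE_I$ is bounded. For $r\ge4K|j|$ we have $F_j\ge\delta r/2+\delta K|j|$, which gives \eqref{ext}. The moment bound follows as in the proof of Theorem~\ref{t:xJ}, because $J$ is conserved.
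\end{proof}

\appendix

\section{The magnetic form in polar coordinates}\label{a:form}

\begin{lemma}\label{l:form}
A function $\psi\in L^2(\R^2)$ belongs to $\D(q_0)$ if and only if every $\psi_j$ is locally absolutely continuous on $(0,\infty)$ and the sum in \eqref{form} is finite. Moreover, \eqref{form} and \eqref{fb} hold on $\D(q_0)$.
\end{lemma}

\begin{proof}
Note that $A\psi\in L^1_{\rm loc}(\R^2)$. On $\R^2\setminus\{0\}$, the distribution $(-i\nabla-A)\psi$ has the components $-i\partial_r\psi$ and $r^{-1}(J-\Phi)\psi$ in the orthonormal frame $(e_r,e_\theta)$. Their Fourier coefficients are $-i\psi_j'$ and $r^{-1}(j-\Phi)\psi_j$. Parseval's identity thus gives the first assertion and \eqref{form} on the punctured plane.

To include the origin, multiply a test function by $\omega(x/\ell)$, where $\omega$ is smooth, vanishes near $0$, and equals $1$ for $|x|\ge1$. The term in which the derivative falls on the cutoff is at most $C\|\nabla\omega\|_2\|\psi\|_{L^2(|x|<\ell)}$, which tends to $0$ with $\ell$. The other terms converge by dominated convergence. So an identity $(-i\nabla-A)\psi=g\in L^2$ on $\R^2\setminus\{0\}$ holds on all of $\R^2$.

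Finally, since $b\in L^2+L^\infty$, H\"older's inequality and the Sobolev inequality $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$ give
\[
 \xi\SP{f}{bf}\le\varepsilon\|\nabla f\|^2+C_\varepsilon\|f\|^2,\qquad f\in H^1(\R^2).
\]
If $u\in\D(q_0)$, each radial function $f=u_j(|x|)$ is in $H^1(\R^2)$, by the first assertion with $\Phi=0$. Summing over $j$ gives \eqref{fb}.
\end{proof}

\section{The exterior radius for a constant field}\label{a:Landau}

We justify Remark~\ref{r:compare}(ii). Take $\Phi(r)=r^2$ and $W=0$. Conditions~\ref{cW}--\ref{clow} hold with $\sigma_\pm=2$ and every $\zeta\in(0,1]$, and \eqref{pow} and \eqref{expo} hold with arbitrary parameters. Here $H=-\Delta+r^2-2J$, and the Landau states
\[
 \phi_j=(\pi j!)^{-1/2}\,r^je^{ij\theta}e^{-r^2/2},\qquad j\ge0,
\]
are unit vectors with $H\phi_j=2\phi_j$ and $J\phi_j=j\phi_j$. They are stationary and lie in $\Ran E_I$ for $E_0>2$. In the state $\phi_j$, the variable $r^2$ has a Gamma distribution with mean and variance $j+1$.

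Let $\zeta<1$. By Chebyshev's inequality, $\|\one_{[cj^{\zeta/2},\infty)}\phi_j\|\to1$ for every $c>0$. So \eqref{ext} fails with the radius $c_-|j|^{\zeta/\sigma_-}$. Likewise, Theorems~\ref{t:xJ} and~\ref{t:x} with $|J|^{\zeta\nu/\sigma_-}$, taken at $\nu=2$ and $t=2$, would give the false bound $j+1\le C(1+j^\zeta)$.

For any $\zeta$, the state $\phi_0$ has $\SP{\phi_0}{|x|^2\phi_0}=1$ and $J\phi_0=0$. Letting $t\downarrow1$ shows that the summand $1$ in Theorem~\ref{t:x}(ii) cannot be dropped.

\end{document}
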